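# Exchange of stability between bands and lanes in the 4-state active Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 4-state active Potts model, phase-separated flocks change from transverse bands to longitudinal lanes as the self-propulsion bias $\epsilon$ grows. This reorientation has been observed numerically and estimated from the stability of the homogeneous liquid. We construct the bands and lanes themselves as solutions of the hydrodynamic equations and prove that they exchange stability. At weak bias, bands are stable and travel at a speed proportional to $\sqrt\epsilon$, while lanes are unstable with an explicit $|k|^{2/3}$ growth rate. At the maximal bias $\epsilon=3$, exact lanes are nonlinearly stable, and on the lattice they remain so for nearby $\epsilon$. For large hopping rate $D$, we obtain the band binodals in closed form and a sharp instability threshold $\epsilon_c=3-3\Gamma/\sqrt{2D}+O(1/D)$, with $\Gamma>0$ given by quadratures.

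***Introduction –*** Self-propelled particles that align with their neighbors form flocks [1,2]. In the Vicsek model and the active Ising model (AIM) [3], the onset of flocking involves coexistence of a disordered gas and a polar liquid. The liquid forms bands oriented perpendicular to their motion.

Chatterjee, Mangeat, Paul and Rieger [4] found that the 4-state active Potts model (APM) behaves differently. At large bias, the bands are replaced by lanes parallel to the motion. They observed this in Monte Carlo simulations and in numerical solutions of a hydrodynamic equation. The closest analytical work is their follow-up [5]. It compares longitudinal and transverse perturbations of the *homogeneous* liquid and attributes lanes to the vanishing transverse diffusivity. The same criterion was later used with volume exclusion [6]. It does not decide whether a band or a lane is itself stable, and it does not give their densities or speeds. Travelling fronts have been analyzed in other flocking models [3,7–9], but we know of no existence or stability theorem for those of the APM.

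In this letter we prove such theorems for the equations of Ref. [4]. For large $D$, they show that the same equation has stable bands and unstable lanes at weak bias, and stable lanes and unstable bands at maximal bias. The methods are adapted from the theory of interfacial instabilities [10], singularly perturbed reaction–diffusion fronts [11] and lattice pinning [12].

***The model –*** A particle in state $\sigma=1,2,3,4$ prefers the direction $\mathbf e_\sigma$ = right, up, left, down. It hops in that direction at rate $D(1+\epsilon)$ and in each other direction at rate $D(1-\epsilon/3)$, with $0<\epsilon\le3$. Put $D_\parallel=D(1+\epsilon/3)$, $D_\perp=D(1-\epsilon/3)$ and $v=4D\epsilon/3$. With the closure of Ref. [4], the densities $u=(\rho_1,\dots,\rho_4)$ obey the lattice equation

$$\partial_t\rho_\sigma(i)=D_\perp\sum_{\sigma'}[\rho_\sigma(i-\mathbf e_{\sigma'})-\rho_\sigma(i)]+v[\rho_\sigma(i-\mathbf e_\sigma)-\rho_\sigma(i)]+F_\sigma .\tag{1}$$

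Its continuum form is

$$\partial_t\rho_\sigma=D_\parallel\partial_\parallel^2\rho_\sigma+D_\perp\partial_\perp^2\rho_\sigma-v\,\partial_\parallel\rho_\sigma+F_\sigma ,\tag{2}$$

where $\parallel$ and $\perp$ refer to $\mathbf e_\sigma$, and

$$F_\sigma=\sum_{\sigma'\ne\sigma}\Big[\frac{4b(\rho_\sigma+\rho_{\sigma'})}{\rho}-1-\frac r\rho-\alpha\frac{(\rho_\sigma-\rho_{\sigma'})^2}{\rho^2}\Big](\rho_\sigma-\rho_{\sigma'}).\tag{3}$$

Here $\rho=\sum_\sigma\rho_\sigma$, $r>0$, $b=\beta J$ and $\alpha=8b^2(1-2b/3)\le3b$. We assume $1/2\le b\le7/8$, which includes the value $b=3/4$ used in Ref. [4].

The liquid is taken to be ordered in state 1. A *front* is a planar travelling wave between gas and liquid, with normal coordinate $z$. We write $n=+1$ if the liquid is at $z=-\infty$, and $n=-1$ otherwise. A *band* is a leading ($n=+1$) and a trailing ($n=-1$) front normal to $x$, infinitely far apart, with the same speed and the same two bulk states. A *lane edge* is a stationary front normal to $y$.

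A front is *spectrally stable* if, for every wavenumber $k$ along it, the linearization has no $L^2$ spectrum with growth rate $\operatorname{Re}s>0$. We use the following standard fact [13].

**(W)** Suppose that for $\operatorname{Re}s>0$ neither bulk state has a mode $e^{st+(i\xi-\nu')z}$ with $\xi$ real and $0\le\nu'\le\nu$. Then the spectrum in $\operatorname{Re}s>0$ consists of eigenvalues. It is the same in $L^2$ as in $L^2$ or $L^\infty$ with weight $e^{\nu z}$.

***Results –*** We begin with the homogeneous phases. On symmetric states $u=(p+m,p,p,p)$, put $M=m/\rho$ and $\tau=2b-1-r/\rho$. Then $F_1=3\Phi$ and $F_j=-\Phi$ for $j=2,3,4$, where

$$\Phi(m,p)=m\,(\tau+2bM-\alpha M^2)=m\,(-\alpha\zeta^2+g_1\zeta-g_0).\tag{4}$$

Here $\zeta=1-M=4p/\rho$, $g_1=2\alpha-2b-r/(4p)$, and $g_0=\alpha+1-4b=\frac13-\frac23(2b-1)^3$. In our range, $0.01<g_0/\alpha<1$ and $\alpha+g_0\le2\alpha-2b$.

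Let $\mathcal I$ be the interval of $p>0$ on which $2\sqrt{\alpha g_0}<g_1<\alpha+g_0$. For $p\in\mathcal I$, the function $\Phi(\cdot,p)$ is bistable. Its zeros are the gas $m=0$, a middle state $m_u$, and the liquid $m_l$, with $\Phi_m<0$ in the gas and the liquid. As $p$ crosses $\mathcal I$, the liquid value $\zeta_l$ sweeps the interval $(g_0/\alpha,\sqrt{g_0/\alpha})$.

Since $\Phi+rM$ is homogeneous of degree one, Euler's identity gives

$$p\,\Phi_p=\Phi-m\Phi_m+rM.\tag{5}$$

Hence $\Phi_p>0$ in the liquid, and $m_l$ increases with $p$.

At a symmetric state, the Jacobian $F'=(F_{\sigma\sigma'})$ has entries $F_{11}=3\Phi_m$, $F_{j1}=-\Phi_m$ and $F_{1j}=a:=\Phi_p-\Phi_m$. On differences between minority densities, it acts as multiplication by

$$\Theta=4\tau-8bM-3\alpha M^2 .\tag{6}$$

In the gas $\Theta=4\tau<0$, and in the liquid $\Theta=M(\alpha M-16b)<0$. Both phases therefore have the following properties for $p\in\mathcal I$.

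**(P1)** $F'$ is self-adjoint for the norm $(-\Phi_m/a)|\varphi_1|^2+\sum_j|\varphi_j|^2$. Its eigenvalues are $0$, $3\Phi_m-a<0$ and $\Theta$ (twice). Its kernel is spanned by a strictly positive vector.

**(P2)** If $M<0.9$ in the liquid, all off-diagonal entries of $F'$ are positive. In the gas they equal $-\tau$. In the liquid the only ones left to check equal $F_{23}=M[1+4b-\alpha M(1+M)]$, and $\alpha M(1+M)<5.13\,b<1+4b$.

*Weak bias.* Define

$$M_\times=\frac{4b}{3\alpha},\qquad \rho_\times=\frac{r}{2b-1+8b^2/(9\alpha)},\qquad m_\times=M_\times\rho_\times,\qquad V^2=\frac{6rv\sqrt D}{\rho_\times\sqrt{2\alpha}} .\tag{7}$$

**Theorem 1.** *Fix any $D>0$. For sufficiently small $\epsilon$, Eq. (2) has the following solutions.*

*(a) A band with speed $V+O(\epsilon)$ and binodals $\rho_{\rm liq,gas}=\rho_\times\pm vm_\times/(2V)+O(\epsilon)$. Both of its fronts are spectrally stable.*

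*(b) A lane edge with binodals $\rho_\times+O(\epsilon)$, which is unstable. For $k>0$ of order $\sqrt\epsilon$, it has the eigenvalue*

$$s=\big(V^2k/\sqrt D\big)^{2/3}e^{-i\pi/3}-Dk^2+O(\epsilon^{3/2}).\tag{8}$$

*To leading order, the largest growth rate in Eq. (8) is $V^2/(3\sqrt6\,D)$.*

*Proof.* Measure lengths in units of $\sqrt D$, and put $h=\sqrt{\epsilon/3}$ and $w=v/\sqrt D=O(h^2)$. Split $u$ into $\rho$ and its traceless part $\mu$. Define the linear functions $\boldsymbol\pi=(\rho_1-\rho_3,\rho_2-\rho_4)$ and $\chi=\rho_1-\rho_2+\rho_3-\rho_4$ of $\mu$. Equation (2) becomes

$$\partial_t\rho=\Delta\rho-w\nabla\!\cdot\boldsymbol\pi+h^2(\partial_x^2-\partial_y^2)\chi,\qquad \partial_t\mu=\Delta\mu+F(\mu,\rho)+h^2\mathcal Nu .\tag{9}$$

The operator $\mathcal N$ contains only first and second derivatives, with constant real coefficients.

*Step 1: the front at $h=0$.* At $\rho=\rho_\times$ we have $\Phi=-\alpha m(M-M_\times/2)(M-M_\times)$. The front equation $m''+4\Phi=0$ is solved by

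$$m=m_\times\big/\big(1+e^{n\sqrt{2\alpha}M_\times z}\big).$$

Call this front $\mu_0$, and put $\varphi_0=\mu_0'$. The self-adjoint operator $A=\partial_z^2+F_\mu$ splits into a scalar operator that annihilates the one-signed function $m'$, and two copies of $\partial_z^2+\Theta$. Here $\Theta<0$ because $\tau<0$. So $0$ is a simple eigenvalue of $A$, and the remaining spectrum lies below a negative constant. Direct integration gives

$$\langle\varphi_0,F_\rho\rangle=-nK\langle\varphi_0,\varphi_0\rangle,\qquad K=\frac{12r}{\sqrt{2\alpha}\,M_\times\rho_\times^2}.\tag{10}$$

*Step 2: existence.* For a band front with speed $c$ of order $h$, the density equation integrates to

$$\rho=\rho_{\rm gas}+(\partial_z+c)^{-1}(w\pi_x-h^2\chi').\tag{11}$$

The operator acting on $\mu$ here has norm $O(h)$ on bounded $C^2$ functions with limits at $\pm\infty$. Take $\rho_{\rm gas}-\rho_\times=O(h)$. The part of the $\mu$ equation orthogonal to $\varphi_0$ is then solved by contraction, with $\mu-\mu_0=O(h)$ orthogonal to $\varphi_0$. Since $\rho'=O(h^2)$, the remaining scalar equation is

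$$c=nK[\rho(0)-\rho_\times]+O(h^2).$$

By Eq. (11), $\rho(0)$ equals $\rho_{\rm gas}+wm_\times/c$ for $n=+1$ and $\rho_{\rm gas}$ for $n=-1$, up to $O(h^2)$. The two conditions, for $n=\pm1$, are nondegenerate in $c/h$ and $(\rho_{\rm gas}-\rho_\times)/h$. They give

$$c=c_0+O(h^2),\qquad c_0^2=Kwm_\times/2,\qquad \rho_{\rm gas}=\rho_\times-c_0/K+O(h^2).$$

Both fronts have the same liquid, fixed by $c(\rho_{\rm liq}-\rho_{\rm gas})=wm_{\rm liq}$. Since $V=c_0\sqrt D$, this proves the formulas in (a).

For a lane edge, take $c=0$ and $n=+1$, and replace Eq. (11) by $\rho=\rho_{\rm gas}+h^2\chi-w\int_z^\infty\pi_y$. Work with functions that converge exponentially to limits with $\pi_y=0$. The operator now has norm $O(h^2)$, and the same argument gives $\rho_{\rm gas}=\rho_\times+O(h^2)$.

Let $(\bar\mu,\bar\rho)$ be any of these fronts. Its derivative satisfies the differentiated equations, which the same iteration solves in $L^\infty$ and $L^1$ with weight $e^{cz/2}$. In both norms,

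$$\bar\mu'=\varphi_0+O(h),\qquad \bar\rho'=\begin{cases}-nwm_\times e^{-cz}\mathbf 1_{z>0}+O(h^2)&\text{(band)},\\ O(h^2)&\text{(lane)}.\end{cases}\tag{12}$$

*Step 3: reduction of the eigenvalue problem.* Put

$$\lambda=s+k^2,\qquad R=\sqrt{c^2+4\lambda},\qquad G=(\lambda-\partial_z^2-c\partial_z)^{-1}.$$

Use the norms $\|f\|=\sup e^{cz/2}|f|$ and $\|f\|_*=\|f''\|+(1+|\lambda|)\|f\|$. After weighting, $G$ is convolution with $e^{-R|z|/2}/R$.

Consider the region $\operatorname{Re}R^2\ge C_0h^2$, $|k|\le C_1|R|$, where $k$ may be complex. For bands, with suitable constants, it contains all $\operatorname{Re}s\ge0$ at real $k$. In this region $\|G\|=O(|R|^{-2})$ and $\|\partial_zG\|=O(|R|^{-1})$. Both bounds gain a factor $|R|$ on sources in weighted $L^1$.

A perturbation $(\varphi,\psi)$ of $(\mu,\rho)$ satisfies

$$\psi=G\big[-w(\pi_z'+ik\pi_k)\pm h^2(\chi''+k^2\chi)\big](\varphi),\qquad(\lambda-A)\varphi=F_\rho\psi+\mathcal E(\varphi,\psi).\tag{13}$$

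Here $\pi_z$ and $\pi_k$ are the normal and tangential components of $\boldsymbol\pi$, the upper sign refers to bands, and $\|\mathcal E\|\le Ch(\|\varphi\|_*+\|\psi\|_*)$.

The first equation gives $\|\psi\|_*\le Ch\|\varphi\|_*$. The second is therefore an $O(h)$ perturbation of $(\lambda-A)\varphi=0$. Any eigenvalue in the region has $\lambda=O(h)$ and is characterized by one solvability condition, analytic in $(\lambda,k)$.

To evaluate this condition, write the perturbation as the translation mode $(\bar\mu',\bar\rho')$ plus a remainder whose $\mu$ part is orthogonal to $\varphi_0$. The remainder satisfies Eq. (13) with two sources added. The second equation gains $-\lambda\bar\mu'+O(h^2k)$, and the first gains

$$\psi_0=-G[\lambda\bar\rho'+ikw\,\pi_k(\bar\mu')]+O(h^2k).$$

Equation (12) gives $\|\psi_0\|_*=O(h^2)$, so the remainder is $O(h^2+h|\lambda|)$. Projecting on $\varphi_0$ then forces $\lambda=O(h^2)$, and hence $R,k=O(h)$. For such values $\|\psi_0'\|=O(h^3)$. By Eq. (10), the solvability condition is $\lambda+nK\psi_0(0)=O(h^3)$. Inserting Eq. (12), we obtain

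$$\lambda\Big[1+\frac{4c^2}{R(R+c)}\Big]=O(h^3)\quad\text{(band)},\qquad\qquad \lambda+\frac{ikc_0^2}{\sqrt\lambda}=O(h^3)\quad\text{(lane)}.\tag{14}$$

*Step 4: the roots.* For the band, the bracket vanishes only if $R^2+cR+4c^2=0$. That requires $\operatorname{Re}R=-c/2$, whereas $\operatorname{Re}R>0$. By Rouché's theorem there is exactly one root, $\lambda(k)=O(h^3)$, analytic for $|k|\le Ch$. It vanishes at $k=0$ by translation invariance, and it is even in $k$ by reflection symmetry. Cauchy's estimate gives $s=-k^2[1+O(h)]$, so no eigenvalue has $\operatorname{Re}s>0$.

For the lane, the leading-order equation has the simple root $\lambda=(c_0^2k)^{2/3}e^{-i\pi/3}$, which lies in the region. Rouché's theorem gives Eq. (8). Its real part is largest at $k=6^{-3/4}c_0$, where it equals $c_0^2/(3\sqrt6)$.

It remains to check (W) with $\nu=c/2$. For $\vartheta=i\xi-\nu'$, the bulk symbol is $(\vartheta^2+c\vartheta-k^2)+F'+h^2\mathcal N(\vartheta,ik)$, with $\mathcal N$ now including the density row of Eq. (9). The scalar term has real part at most $-c\nu'/2-\xi^2-k^2$, and it dominates at large $\xi^2+k^2$. The matrix $F'$ has a simple zero eigenvalue, and its other eigenvalues are negative. For bounded $\xi$ and $k$, the last term shifts the real part of the zero eigenvalue by only $O(h^2)(\nu'+\xi^2+k^2)$, because $\mathcal N$ has real coefficients. Hence $\operatorname{Re}s\le0$. ∎

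The binodals thus close at $\rho_\times$. This differs from the density $\rho_*$ at which the ordered solution first appears, which Ref. [4] takes as the transition point. For $b=3/4$ and $r=1$, we have $\rho_\times=18/13\approx1.385$ and $\rho_*=4/3$. The binodals $1.16$ and $1.60$ reported there at $\epsilon=0.3$ have midpoint $1.38$. Their half-gap is $0.22$, against the leading-order value $0.14$; at that bias $c_0\approx0.9$ is no longer small.

*Strong bias.* At $\epsilon=3$, particles in state 1 cannot move sideways, so their density may jump across a line of constant $y$. For a set $S$ of values of $y$, define

$$u_0^p=\big(p+m_l(p)\mathbf 1_S(y),\,p,\,p,\,p\big),\qquad\text{so that}\quad\rho_{\rm gas}=4p=(1-M_{\rm liq})\rho_{\rm liq}.\tag{15}$$

**Theorem 2.** *Fix any $D>0$ and any $p\in\mathcal I$ with $M_{\rm liq}<0.9$. Such $p$ form a nonempty interval.*

*(a) At $\epsilon=3$ and for every measurable $S$, the state $u^p=u_0^p$ is a stationary solution of Eq. (2). All sufficiently small two-dimensional perturbations satisfy*

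$$\sup_{t\ge0}\|u(t)-u^p\|_\infty\le C\|u(0)-u^p\|_\infty .\tag{16}$$

*(b) Let $S\subset\mathbb Z$ have finitely many edges. There is $d_0>0$ such that, for $D_\perp<d_0$, Eq. (1) has a stationary solution $u^p=u_0^p+O(D_\perp)$ satisfying Eq. (16). The constant $d_0$ depends on $S$ only through its number of edges, and not on the lane widths.*

*Proof.* The interval is nonempty because $\sqrt{g_0/\alpha}>0.1$.

(a) We have $F(u_0^p)=0$ everywhere. The minority densities are constant, and $\rho_1$ is transported only along $x$. So $u_0^p$ is stationary.

Every component of $\partial_pu^p$ is bounded below by a positive constant. Initial data close to $u^p$ therefore lie between $u^{p-\theta}$ and $u^{p+\theta}$, with $\theta\le C\|u(0)-u^p\|_\infty$. By (P2), the map $u\mapsto F(u)+C'u$ is order preserving between these two states if $C'$ is large and $\theta$ is small. The transport terms generate a positivity-preserving semigroup for each component. The iteration of Duhamel's formula is thus monotone, and it has $u^{p\pm\theta}$ as fixed points. The solution stays between them for all time, which proves Eq. (16).

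(b) Write $d=D_\perp$ and $\nabla f(y)=f(y+1)-f(y)$, and let $\Delta$ be the lattice Laplacian in $y$. A profile depending only on $y$ is stationary if the equations for $\sigma=1,2,3$ hold and the total current vanishes:

$$d\,\nabla\rho(y)+v[\rho_4(y+1)-\rho_2(y)]=0 .$$

The function $\tilde\Theta=(F_2-F_4)/\pi_y$ is smooth and equals $\Theta<0$ at the gas and the liquid. Using $2F_2=\tilde\Theta\pi_y-F_1-F_3$, the four conditions become

$$\begin{aligned}&F_1=-d\,\Delta\rho_1,\qquad F_3=-d\,\Delta\rho_3,\qquad\nabla\rho_4=\pi_y-(d/v)\nabla\rho,\\&(v-\tilde\Theta/2)\,\pi_y=d\,\big[\Delta(\rho_2+\tfrac12\rho_1+\tfrac12\rho_3)+\nabla\rho(y-1)\big].\end{aligned}\tag{17}$$

By (P1), the block of $F'$ with indices $1,3$ is invertible. So $(F_1,F_3,\pi_y,\rho_4)$ are local coordinates near the gas and near the liquid. A small sequence $N=(F_1,F_3,\pi_y,\nabla\rho_4)\in\ell^1$, together with $\rho_4(-\infty)=p$, then determines a profile near $u_0^p$.

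The map $(N,p)\mapsto\nabla u\in\ell^1$ is smooth, with bounds that depend on $S$ only through its number of edges. Equations (17) therefore take the form $N=d\,\mathcal T(N,p)$, which is a contraction for small $d$. Its solution satisfies $u^p=u_0^p+O(d)$ and $\partial_pu^p=\partial_pu_0^p+O(d)$, uniformly in $y$. The comparison argument of (a) applies unchanged. ∎

*The band threshold.* We now take fast hopping and allow any $\epsilon\le3$. The relevant parameters are

$$\eta=\frac{\sqrt{D_\parallel}}{v},\qquad\delta=\frac{D_\perp}{D_\parallel}=\frac{3-\epsilon}{3+\epsilon}.$$

The inverse Péclet number $\eta$ is small when $\epsilon\sqrt D$ is large.

Let $p_\infty\in\mathcal I$ satisfy the equal-area rule $\int_0^{m_l}\Phi\,dm=0$. By Eq. (4), this integral is

$$16p^2\int_{\zeta_l}^1(1-\zeta)\,\zeta^{-3}(-\alpha\zeta^2+g_1\zeta-g_0)\,d\zeta .$$

The last integral increases with $g_1$ and changes sign across $\mathcal I$, so $p_\infty$ exists and is unique. Explicitly, with $\zeta=\zeta_l$ and $g_1=\alpha\zeta+g_0/\zeta$,

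$$\frac{g_0}2\big(\zeta^{-2}-1\big)=(g_0+g_1)\big(\zeta^{-1}-1\big)+(\alpha+g_1)\ln\zeta+\alpha(1-\zeta),\qquad\rho_{\rm gas}=\zeta\rho_{\rm liq}=\frac r{2\alpha-2b-g_1}.\tag{18}$$

For $b=3/4$ and $r=1$, this gives $\rho_{\rm gas}\approx0.71$ and $\rho_{\rm liq}\approx2.95$.

Let $m(X)$ be the front of $m''+3\Phi(m,p_\infty)=0$ with orientation $n$. It is obtained by quadrature from $m'^2=-6\int_0^m\Phi$. With $E=\int m'^2dX$, define

$$H_n(\kappa)=\frac2{3E}\int_{-\infty}^\infty\!dX\,a(m(X))\,m'(X)\int_0^\infty\!dz\,\cos(\kappa z)\,m'(X+z),\qquad\Gamma=\max_{n=\pm1}\,\sup_\kappa\,[-H_n(\kappa)].\tag{19}$$

**Theorem 3.** *We have $0<\Gamma<\infty$. For sufficiently small $\eta$, uniformly in $0\le\delta\le1$, Eq. (2) has a band with speed $v[1+O(\eta^2)]$ and binodals within $O(\eta)$ of Eq. (18). For bounded $\kappa=k\sqrt{D_\parallel}$, its fronts have the dispersion relation*

$$s=-\kappa^2\big[\delta+\eta H_n(\kappa)+O(\eta^2)\big].\tag{20}$$

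*Both fronts are spectrally stable if $\delta>\Gamma\eta+C\eta^2$. At least one is unstable if $\delta<\Gamma\eta-C\eta^2$. For large $D$, the band therefore loses stability at*

$$\epsilon_c=3-\frac{3\Gamma}{\sqrt{2D}}+O(D^{-1}).\tag{21}$$

*Proof. Step 1: the sign of $\Gamma$.* The functions $H_n$ are continuous. Two integrations by parts give, as $\kappa\to\infty$,

$$H_n(\kappa)\sim-\frac{2nQ}{E\kappa^2},\qquad Q=\int_0^{m_l}a\Phi\,dm=\int_0^{m_l}\Phi_p\Phi\,dm .$$

Equation (5) and the equal-area rule yield

$$p\,Q=\tfrac32\int\Phi^2dm+r\int(M-M_u)\,\Phi\,dm>0,$$

since $\Phi$ and $M-M_u$ have the same sign. So $H_{+1}<0$ at large $\kappa$, and $0<\Gamma<\infty$. In the same way, $p\int\Phi_p\,dm=r\int M\,dm>0$.

*Step 2: existence.* Put $X=(x-vt)/\sqrt{D_\parallel}-ct$. Define $(d_2,d_3,d_4)=(\delta,1,\delta)$ and $(\gamma_2,\gamma_3,\gamma_4)=(1,2,1)$. A front with $\rho_2=\rho_4$ satisfies

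$$\rho_1''+c\rho_1'+F_1=0,\qquad\theta_j\rho_j'=q_j-\rho_j,\qquad q_j'=-\frac{\eta F_j}{\gamma_j+\eta c}\qquad(j=2,3),\tag{22}$$

where $\theta_j=\eta d_j/(\gamma_j+\eta c)$ and the middle equation defines $q_j$.

We use Fenichel's theorem [14]. It states that a compact normally hyperbolic manifold of equilibria persists under small perturbations, together with its stable and unstable manifolds and their fibers, smoothly in the parameters. It first eliminates the rapidly relaxing variables, giving $\rho_j=q_j+O(\eta^2)$. For uniformity at small $\delta$, eliminate $\rho_2$ before $\rho_3$.

The remaining system has fast variables $(\rho_1,\rho_1')$ and slow variables $(q_2,q_3)$. Near $q_2=q_3=p_\infty$ it has a gas and a liquid slow manifold, both of saddle type. Each contains a line of homogeneous equilibria $q_2=q_3$. To leading order, $(q_3-q_2)'=-\frac23\eta\Theta\,(q_3-q_2)$ near these lines. Since $\Theta<0$, the lines attract as $X\to-\infty$.

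Take the one-dimensional fast stable fiber of an equilibrium with minority density $p$, which will be the state at $X=+\infty$. We require it to lie in the unstable manifold of the opposite slow manifold, which has codimension one. Multiplying the first of Eqs. (22) by $m'$ and integrating gives this condition:

$$cE=3n\,(p-p_\infty)\int_0^{m_l}\Phi_p\,dm+O\big(\eta+c^2+(p-p_\infty)^2\big).\tag{23}$$

Such an orbit converges to an equilibrium as $X\to-\infty$. Its slow variables change by $O(\eta)$ along the whole orbit.

Mass conservation relates the two end states by $(1+\eta c)(\rho_{\rm liq}-\rho_{\rm gas})=m_{\rm liq}$. This determines either state from the other, and their values of $p$ differ by $O(\eta c)$. Use this pair of states for both fronts. By Step 1, the two equations (23) for $n=\pm1$ are nondegenerate in $(c,p)$. They give $c=O(\eta)$ and $p=p_\infty+O(\eta)$. The profiles are uniformly within $O(\eta)$ of $(p_\infty+m,p_\infty,p_\infty,p_\infty)$.

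*Step 3: the spectrum.* Work in $L^2$ with weight $e^{\nu X}$, for a small fixed $\nu>0$. The operator $A=\partial_X^2+3\Phi_m$ then has the simple eigenvalue $0$, with eigenfunction $m'$, and a spectral gap. The translation mode of the exact front belongs to this space, because the front lies on a fast stable fiber.

The linearization is $F'(X)+\operatorname{diag}(T_\sigma)$, where

$$\begin{aligned}T_1&=\partial_X^2+c\partial_X-\delta\kappa^2,\qquad T_3=\partial_X^2+(c+2/\eta)\partial_X-\delta\kappa^2,\\T_{2,4}&=\delta\partial_X^2+(c+1/\eta)\partial_X-\kappa^2\mp i\kappa/\eta .\end{aligned}$$

On $e^{(i\xi-\nu)X}$, the symbols of $T_2,T_3,T_4$ have real part at most $-\nu/(2\eta)$. This also holds for complex $\kappa$ with $|\operatorname{Im}\kappa|\le\nu/4$. The minority block therefore has a resolvent of norm $O(\eta)$, uniformly for $\operatorname{Re}s\ge-\nu/(4\eta)$.

Eliminate that block and put $\lambda=s+\delta\kappa^2$. What remains is an $O(\eta)$ perturbation of $(\lambda-A)\varphi_1=0$. In a fixed half-plane containing $\operatorname{Re}\lambda\ge0$, it has at most one root, and that root is $O(\eta)$. In particular, $\operatorname{Re}s\ge0$ requires $\delta\kappa^2=O(\eta)$. So for $\delta\ge\Gamma\eta$ only bounded $\kappa$ need be examined.

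For bounded $\kappa$ the root exists and is analytic in $\kappa$. The minority components are driven by $F_{j1}m'=m'''/3+O(\eta)$. To first order, $\varphi_3$ is independent of $\kappa$, while

$$\varphi_{2,4}=\eta(-\partial_X\pm i\kappa)^{-1}\frac{m'''}3+O(\eta^2)=\frac\eta3\int_0^\infty e^{\mp i\kappa z}\,m'''(X+z)\,dz+O(\eta^2).$$

Projecting the equation for $\varphi_1$ on $m'$ gives

$$\lambda E=\text{const}+\int a\,m'\,(\varphi_2+\varphi_4)\,dX+O(\eta^2),$$

with a constant independent of $\kappa$. Integration by parts yields

$$\int_0^\infty\cos(\kappa z)\,m'''(X+z)\,dz=-m''(X)-\kappa^2\int_0^\infty\cos(\kappa z)\,m'(X+z)\,dz .$$

Translation invariance gives $\lambda(0)=0$ exactly. Hence $\lambda=-\eta\kappa^2H_n(\kappa)+O(\eta^2)$. The error is analytic and even in $\kappa$ and vanishes at $\kappa=0$, so it is $O(\eta^2\kappa^2)$. This is Eq. (20), and both inequalities for $\delta$ follow. Near $\epsilon=3$ we have $\delta\simeq(3-\epsilon)/6$ and $\eta\simeq1/(2\sqrt{2D})$, which gives Eq. (21).

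It remains to check (W). By (P1), a bulk mode with real $\kappa$ and $0\le\nu'\le\nu$ has $\operatorname{Re}s$ at most the top eigenvalue of the self-adjoint matrix

$$F'+\operatorname{diag}\Big(\nu'^2-c\nu',\,-\frac{\nu'}{2\eta},\,-\frac{\nu'}{2\eta},\,-\frac{\nu'}{2\eta}\Big).$$

This eigenvalue is convex in $\nu'$ and vanishes at $\nu'=0$. At $\nu'=\nu$ it tends to $3\Phi_m+\nu^2<0$ as $\eta\to0$. It is therefore nonpositive on $[0,\nu]$. ∎

The leading front becomes unstable at a finite wavelength. Indeed, Eq. (5) gives

$$\tfrac32\,pE\,H_{+1}(0)=3\int(m-m_u)\Phi\,dm+r\int mM\,dm>0 ,$$

so its long waves are damped even at $D_\perp=0$.

***Discussion –*** We have proved that bands and lanes exchange stability in the hydrodynamic APM. For every hopping rate, including the value $D=1$ of Ref. [4], weak bias gives stable bands and unstable lanes, and maximal bias gives stable lanes. For large $D$, the bands also lose stability, at the threshold (21). The lane binodals (15) and the band binodals (7) and (18) are obtained analytically.

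These results support the proposal of Refs. [4,5] that a small transverse diffusivity favors lanes. They also identify a mechanism that the homogeneous criterion cannot detect. Both bulk phases of the band in Theorem 3 remain linearly stable up to $\epsilon=3$, and the instability belongs entirely to the front. It is driven by the two species that move sideways, and suppressed by transverse diffusion of the majority species.

The theorems have the following limits.

- They concern the deterministic equations (1) and (2). Noise can destabilize flocks that are linearly stable [8].
- Theorems 1 and 3 treat the two fronts of an infinitely wide band separately.
- Band instability is proved only for large $D$. We have not derived the value $\epsilon\simeq2.0$ found numerically at $D=1$, and we have not shown that the unstable front develops into lanes.
- For $\epsilon$ just below $3$, lane stability is proved for the lattice equation, which is the appropriate description when the edge is narrower than one site. The exact bias at which lanes become stable remains open.
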